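# Stable vectors in Moy–Prasad quotients of split groups: a discriminant, an exact count, and Romano's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Reeder–Yu construction of epipelagic representations requires a stable vector, defined over the residue field, in a dual Moy–Prasad quotient. For every split simple group and every residue field, we show that the stable vectors are the complement of a discriminant hypersurface defined over $\mathbb Z$, and we count them exactly. If stable vectors exist over $\overline{\mathbb F}_q$, then they exist over $\mathbb F_q$, with exactly one family of exceptions: $q=2$, type $D_n$ with $n$ even, and depth $1/n$. We also prove Romano's conjecture on dual cyclic vectors in all types.

## 1. Introduction

### 1.1. Setting

Let $\mathcal G$ be a split absolutely simple group over a nonarchimedean local field $k$ with residue field $\mathbb F_q$ of characteristic $p$. A rational point $x$ of an apartment gives a reductive group $\mathcal G_x$ over $\mathbb F_q$. It acts on the dual $\check{\mathcal V}_x$ of the first Moy–Prasad quotient. A vector is *stable* if, over the algebraic closure, its orbit is closed and its stabilizer is finite. From a stable vector defined over $\mathbb F_q$, Reeder and Yu construct supercuspidal representations of $\mathcal G(k)$ [RY, Prop. 2.4].

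Let $G$ be the adjoint Chevalley group over $\mathbb Z$ of the same type as $\mathcal G$. We use the following notation.

- $T$ is a split maximal torus, $\Phi$ the root system, $W$ the Weyl group, and $h$ the Coxeter number.
- $\alpha_1,\dots,\alpha_\ell$ are the simple roots, numbered as in Bourbaki, and $\alpha_0$ is the lowest root.
- $\check\rho=\sum\check\omega_i$ is the sum of the fundamental coweights, so $\langle\alpha,\check\rho\rangle=\operatorname{ht}\alpha$.
- $e_\alpha\in\mathfrak g=\operatorname{Lie}G$ are Chevalley root vectors. The functional $f_\alpha\in\mathfrak g^*$ is $1$ on $e_\alpha$, and $0$ on $\operatorname{Lie}T$ and on the other root spaces.

For $m\ge2$ put
$$H_m=Z_G(\check\rho(\mu_m))^\circ,\qquad V_m=\bigoplus_{\operatorname{ht}\alpha\equiv1\ (m)}\mathbb Zf_\alpha\subset\mathfrak g^*.$$
The group $H_m$ is split reductive over $\mathbb Z$, its roots are those of height divisible by $m$, and it acts on $V_m$. Call $m$ *admissible* if it is the order of an elliptic regular element of $W$.

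Fintzen and Romano [FR, Thm. 4.2] proved that $\check{\mathcal V}_x\otimes\overline{\mathbb F}_q$ has stable vectors if and only if $x$ is conjugate under the affine Weyl group to $x_m=x_0+\check\rho/m$ with $m$ admissible. Here $x_0$ is a hyperspecial origin. In that case $(\mathcal G_x,\check{\mathcal V}_x)$ is the base change of $(H_m,V_m)$ to $\mathbb F_q$, up to a central isogeny that does not affect stability (see [Ro, §2.2]).

### 1.2. Previous results

Romano [Ro, §1] poses three problems.

1. If stable vectors exist over $\overline{\mathbb F}_q$, do they exist over $\mathbb F_q$?
2. How can the stable vectors be described?
3. Conjecture: for $m\mid h$, a vector $\sum_{i=0}^\ell c_if_{\alpha_i}$ with all $c_i\ne0$ is stable in $V_m$ if and only if $p\nmid h/m$.

The answers were known for large $p$ ([RLYG], [RY]; see [Ro, §1]). For arbitrary $p$ they were known for $m=h$ [RY, §2.6] and, by Romano's thesis, for $G_2$. The main theorems of [Ro] treat $F_4$ with $m\ne2$: rational stable vectors exist, stability is the nonvanishing of an invariant polynomial, and the conjecture holds.

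Some other individual representations have been studied in all characteristics, such as $\bigwedge^3$ of a 9-dimensional space [RS]. For general $\mathcal G$ and $p$, existence was known after an unspecified unramified extension of $k$ [FR, Cor. 4.3]. Fam [Fa, §1], writing in 2026, records that the stable functionals have not been classified in general.

### 1.3. New results

We solve all three problems for all split simple groups. In Theorems A–C, $m$ is admissible.

Over $\mathbb Q$, the Killing form identifies $v\in V_m$ with an element $X_v\in\mathfrak g$. The coefficient of $t^\ell$ in $\det(t-\operatorname{ad}X_v)$ is a nonzero polynomial in $v$ (see §2.2). Let $\Delta_m$ be its rational multiple with coprime integer coefficients. It is unique up to sign, $H_m$-invariant, and homogeneous of degree $|\Phi|$.

**Theorem A.** *Over any algebraically closed field $L$, a vector $v\in V_m(L)$ is stable if and only if $\Delta_m(v)\ne0$.*

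Let $W_m$ be the centralizer in $W$ of a regular element of order $m$. It is a complex reflection group. The first two columns of the table below list all admissible $m$ and the groups $W_m$, in Shephard–Todd notation ([Sp], [RLYG]). Put
$$R_r=\frac{q^r-(-1)^r}{q+1}.$$

| Type and $m$ | $W_m$ | $Q(q)$ |
|---|---|---|
| $A_{n-1}$: $n$; $G_2$: $3,6$; $F_4$: $8,12$; $E_6$: $9,12$; $E_7$: $14,18$; $E_8$: $15,20,24,30$ | cyclic | $1$ |
| $B_n,C_n$: $m$ even, $rm=2n$ | $G(m,1,r)$ | $R_r$ |
| $D_n$: $m>2$, $rm=2n-2$, $r$ odd | $G(m,1,r)$ | $R_r$ |
| $D_n$: $m>2$, $rm=2n$, $m$ and $r$ even | $G(m,2,r)$ | $R_r-1$ |
| $D_n$, $n$ even: $2$ | $W(D_n)$ | $q^{n-1}-1$ |
| $G_2$: $2$ | $W(G_2)$ | $q-1$ |
| $F_4$: $2$ | $W(F_4)$ | $R_4$ |
| $F_4$: $3,6$; $E_6$: $6$ | $G_5$ | $q-1$ |
| $F_4$: $4$ | $G_8$ | $q$ |
| $E_6$: $3$ | $G_{25}$ | $q^2$ |
| $E_7$: $2$ | $W(E_7)$ | $q^6+1$ |
| $E_7$: $6$ | $G_{26}$ | $R_3$ |
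| $E_8$: $2$ | $W(E_8)$ | $q^7-1$ |
| $E_8$: $3,6$ | $G_{32}$ | $q^3$ |
| $E_8$: $4$ | $G_{31}$ | $q^3-1$ |
| $E_8$: $5,10$ | $G_{16}$ | $q$ |
| $E_8$: $8,12$ | $G_9$, $G_{10}$ respectively | $q-1$ |

**Theorem B.** *For every prime power $q$, the number of stable vectors in $V_m(\mathbb F_q)$ is*
$$|H_m(\mathbb F_q)|\,(q-1)\,Q(q).$$
*This number is zero exactly when $q=2$, the type is $D_n$ with $n\ge4$ even, and $m=n$.*

So Problem 1 has a negative answer in precisely one family. Outside that family, the Reeder–Yu construction gives supercuspidal representations of depth $1/m$ of $\mathcal G(k)$ itself, for every admissible $m$ and every $k$. This covers, for example, all twelve admissible $m$ for $E_8(\mathbb Q_2)$.

**Theorem C.** *Suppose $m\mid h$. Let $L$ be algebraically closed of characteristic $p>0$, and let $v=\sum_{i=0}^\ell c_if_{\alpha_i}$ with all $c_i\in L^\times$. Then $v$ is stable in $V_m(L)$ if and only if $p\nmid h/m$.*

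Admissibility is implicit in Romano's conjecture, since otherwise $V_m$ has no stable vectors in any characteristic.

In the case left open in [Ro], namely $F_4$ with $m=2$, the discriminant has degree $48$. There are $(q-1)^2(q^2+1)\,|\mathrm{SL}_2(\mathbb F_q)|\,|\mathrm{Sp}_6(\mathbb F_q)|$ stable vectors, and the vectors of Theorem C are stable exactly when $p\ge5$.

Theorem A is a short refinement of the lifting arguments of [FR, §2]. The main work is in Theorems B and C. The key to Theorem B is Theorem D in §4: for *any* representation of a connected reductive group over $\mathbb F_q$, the number of stable vectors is given by a formula independent of the characteristic. This is an analogue of Reineke's theorem for quivers [Re].

## 2. Preliminaries

### 2.1. Invariant theory

Let a connected reductive group $H$ act linearly on $V$ over an algebraically closed field. For a cocharacter $\lambda$, let $P_\lambda$ be the associated parabolic subgroup and $U_\lambda$ its unipotent radical. Let $V_{\lambda\ge0}$ be the sum of the nonnegative weight spaces. It is $P_\lambda$-stable and consists of the $v$ for which
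$$v_\lambda=\lim_{t\to0}\lambda(t)v$$
exists. Stabilizers $H_v$ are taken with their reduced structure. We use the following results.

**(G1)** *Hilbert–Mumford criterion.* The vector $v$ is stable if and only if $v\notin V_{\lambda\ge0}$ for every nontrivial $\lambda$.

**(G2)** If $Hv$ is closed, then $H_v^\circ$ is reductive [Ri].

**(G3)** Suppose $Hv$ is not closed, and let $O$ be the closed orbit in its closure. Kempf [Ke, §§3–4] attaches to $(v,O)$ an optimal parabolic subgroup $P(v,O)$, with $P(gv,O)=gP(v,O)g^{-1}$. Every maximal torus of $P(v,O)$ has a cocharacter $\lambda$ with $v_\lambda\in O$. If $H,V,v$ are defined over a finite field, some $\lambda$ with $v_\lambda\in O$ is defined over that field.

**(G4)** If $v_\lambda$ exists and lies in $Hv$, then $v_\lambda\in U_\lambda v$ [BMRT, Thm. 3.3].

**Lemma 2.1.** *Let $S\subset H$ be a torus, or the group generated by one semisimple element. Suppose $S$ preserves the line through $v$ and $Hv$ is not closed. Then some cocharacter $\lambda$ of $Z_H(S)^\circ$ has a limit $v_\lambda\notin Hv$.*

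*Proof.* Let $s\in S$, and write $sv=cv$. Multiplication by $c$ is an $H$-equivariant automorphism of $V$. It preserves $Hv$, hence also $O$. Therefore
$$sP(v,O)s^{-1}=P(cv,O)=P(v,O).$$
Thus $S\subset P(v,O)$, and $S$ lies in a maximal torus of $P(v,O)$. Apply (G3) to this torus. ∎

**Lemma 2.2.** *Let $S\subset H$ be a torus fixing $v$. Then $v\in V^S$ is stable for $Z_H(S)/S$ if and only if $Hv$ is closed and $S$ is a maximal torus of $H_v$.*

*Proof.* By (G1), the first condition says that every cocharacter $\lambda$ of $Z_H(S)$ for which $v_\lambda$ exists takes values in $S$. This forces $S$ to be maximal in $H_v$. By Lemma 2.1 it also forces $Hv$ to be closed.

Conversely, assume the second condition, and let $\lambda$ be a cocharacter of $Z_H(S)$ for which $v_\lambda$ exists. Then $v_\lambda\in Hv$, so its stabilizer has rank $\dim S$. This stabilizer contains the torus $S\cdot\lambda(\mathbb G_m)$. Hence $\lambda$ takes values in $S$. ∎

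### 2.2. Characteristic zero

Let $m$ be admissible. In characteristic zero, $v\mapsto X_v$ identifies $V_m$ with the piece $\mathfrak g_{-1}$ of the grading of $\mathfrak g$ by height modulo $m$.

**(V1)** Over an algebraically closed field of characteristic zero, stable vectors exist, and $v$ is stable if and only if $X_v$ is regular semisimple.

This is [RLYG, Lemma 13 and Cor. 14]. That lemma also asks that the grading automorphism act elliptically on the Cartan subalgebra $\mathfrak t'$ centralizing $X_v$. This is automatic here, since it acts as a regular element of $W$ of order $m$. The coefficient of $t^\ell$ in $\det(t-\operatorname{ad}X)$ is nonzero exactly for regular semisimple $X$. So (V1) is Theorem A in characteristic zero.

Fix such a $\mathfrak t'$ over $\mathbb C$, and put $\mathfrak c=\mathfrak t'\cap\mathfrak g_{-1}$. The group $W_m$ acts on $\mathfrak c$ as a reflection group.

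**(V2)** Restriction gives an isomorphism $\mathbb C[V_m]^{H_m}\cong\mathbb C[\mathfrak c]^{W_m}$. The set $M$ of regular semisimple elements in $\mathfrak c$ is the complement of the reflecting hyperplanes of $W_m$.

Indeed, restriction to the Cartan subspace $\mathfrak c$ is injective by Vinberg's theorem. Since $\mathfrak g_{-1}$ contains a regular nilpotent element, all its invariants are restrictions of $G$-invariants on $\mathfrak g$ [Pa, Thm. 3.5]. The restrictions of these to $\mathfrak c$ form $\mathbb C[\mathfrak c]^{W_m}$ [Sp, Thm. 4.2 and its proof]. The assertion about $M$ is a theorem of Denef–Loeser [DeL] and Lehrer.

## 3. Proof of Theorem A

Regard $V=V_m$ as an affine space over $\mathbb Z$, and put $H=H_m$. For $0\ne\lambda\in X_*(T)$, the action map
$$H\times^{P_\lambda}V_{\lambda\ge0}\longrightarrow V$$
is proper, because its source is closed in $(H/P_\lambda)\times V$. The source is smooth over $\mathbb Z$, so its generic fibre is dense.

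Only finitely many pairs $(P_\lambda,V_{\lambda\ge0})$ occur. The union $Z$ of the images is therefore closed, and it is the closure of its generic fibre. By (G1), the geometric points of $Z$ are exactly the nonstable vectors.

Since $\Delta_m$ has coprime coefficients, Gauss's lemma shows that $\mathbb Z[V]/(\Delta_m)$ is torsion-free. So $\{\Delta_m=0\}$ is also the closure of its generic fibre. The two generic fibres agree by (V1). Hence $Z=\{\Delta_m=0\}$. ∎

## 4. Counting stable vectors in an arbitrary representation

In this section $H$ is any connected reductive group over $\mathbb F_q$, and $V$ is any finite-dimensional algebraic representation of $H$ over $\mathbb F_q$. "Rational" means defined over $\mathbb F_q$. The symbols $T,\Phi,W$ now refer to $H$. Let $N(H,V)$ be the number of stable vectors in $V(\mathbb F_q)$.

A rational maximal torus $T$ determines a *type*
$$\mathcal D=(X,\Phi,\Phi^\vee,\Omega,\sigma).$$
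Here $X=X^*(T)$, the multiset $\Omega\subset X$ consists of the weights of $V$, and $\sigma$ is the finite-order automorphism such that Frobenius acts on $X$ by $q\sigma$. The same type can occur in different characteristics.

**Theorem D.** *For each type $\mathcal D$ there is a function $N_{\mathcal D}\in\mathbb Q(t)$, with no poles at real $t>1$, such that $N(H,V)=N_{\mathcal D}(q)$ for every $q$ and every pair $(H,V)$ over $\mathbb F_q$ of type $\mathcal D$.*

The proof sums, over all $v$, the Euler characteristic of the set of directions in which $v$ has a limit. The convexity of this set in the building is familiar from the work of Mumford, Kempf and Rousseau. The relation between buildings and the Steinberg character is due to Solomon, Tits and Curtis; see [CLT].

### 4.1. The building

Consider fractions $\lambda/n$, where $\lambda$ is a rational cocharacter of $H$ and $n\ge1$. Identify each fraction with its conjugates under $U_\lambda(\mathbb F_q)$. The resulting set $\mathcal B(H)$ is the vector building with $\mathbb Q$-coefficients. The group $P_\lambda$ and the space $V_{\lambda\ge0}$ depend only on the point of $\mathcal B(H)$.

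For a rational maximal torus $T$, let $A_T$ be the $\mathbb Q$-span of its rational cocharacters. We use these standard properties (cf. [CLT]).

- The space $A_T$ embeds in $\mathcal B(H)$, with image $\{\lambda:T\subset P_\lambda\}$.
- Any two points lie in a common $A_T$.
- The intersection $A_T\cap A_{T'}$ is a closed convex polyhedral cone in both spaces, and their linear structures agree on it.

There are finitely many such $T$. Hence there is a finitely additive Euler characteristic $\chi$ on finite unions of relatively open convex polyhedral cones $c$ in the spaces $A_T$, determined by $\chi(c)=(-1)^{\dim c}$. By Euler's relation, *a closed convex polyhedral cone that is not a linear subspace has $\chi=0$.*

For a connected reductive group $K$ over $\mathbb F_q$, put $\varepsilon(K)=(-1)^s$, where $s$ is its $\mathbb F_q$-rank. Then
$$\chi(\mathcal B(K))=\varepsilon(K)\,|K(\mathbb F_q)|_p=\sum_S\varepsilon(S),\tag{1}$$
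where $S$ runs over the rational maximal tori of $K$.

To see the first equality, note that the points with a given parabolic of type $J$ form a relatively open cone of dimension $s-|J|$. Here $J$ is a set of relative simple roots. The sum $\sum_J(-1)^{|J|}[K(\mathbb F_q):P_J(\mathbb F_q)]$ is the degree $|K(\mathbb F_q)|_p$ of the Steinberg character.

The second equality is standard. It follows by evaluating the Deligne–Lusztig identity $1=|K(\mathbb F_q)|^{-1}\sum_S|S(\mathbb F_q)|\,R_S^1$ at the identity element, where $R_S^1(1)=\varepsilon(K)\varepsilon(S)|K(\mathbb F_q)|_{p'}/|S(\mathbb F_q)|$ [Ca, §§7.5–7.6].

### 4.2. The cone of a vector

For $v\in V(\mathbb F_q)$ put
$$C_v=\{\lambda\in\mathcal B(H):v\in V_{\lambda\ge0}\}.$$
Its intersection with each $A_T$ is a closed convex polyhedral cone.

**Lemma 4.1.** *We have $\chi(C_v)=\sum_S\varepsilon(S)$, where $S$ runs over the rational tori of $H$ such that $v$ lies in $V^S$ and is stable for $Z_H(S)/S$.*

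*Proof.* **Case 1: $Hv$ is not closed.** The sum is empty by Lemma 2.2. By (G3), choose a rational $\lambda$ with $v_\lambda\notin Hv$. The building is covered by the finitely many $A_T$ that contain the point $\lambda$.

In such an $A_T$, this point is represented by $\lambda'=u\lambda u^{-1}$ with $u\in U_\lambda(\mathbb F_q)$. We have $v_{\lambda'}=uv_\lambda\notin Hv$, so $\lambda'$ does not fix $v$. Therefore $-\lambda'\notin C_v$.

It follows that each intersection $C_v\cap A_{T_1}\cap\dots\cap A_{T_j}$ arising from this cover is a closed convex polyhedral cone containing a vector but not its negative. Each has $\chi=0$. Inclusion–exclusion gives $\chi(C_v)=0$.

**Case 2: $Hv$ is closed.** The group $K=H_v^\circ$ is rational, and it is reductive by (G2). Consider the natural map $\mathcal B(K)\to\mathcal B(H)$. It is linear and injective on $A_S$ for each rational maximal torus $S$ of $K$. Any two points of $\mathcal B(K)$ lie in a common $A_S$, so the map is injective and preserves $\chi$. Its image lies in $C_v$.

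Conversely, let $\lambda$ be a rational cocharacter in $C_v$. By (G4), the set $\{u\in U_\lambda:uv=v_\lambda\}$ is nonempty. It is a Frobenius-stable coset of $U_\lambda\cap H_{v_\lambda}$. This group is connected, because conjugation by $\lambda(t)$ preserves it and contracts it to $1$. By Lang's theorem, the coset contains a rational element $u$. Then $u^{-1}\lambda u$ fixes $v$ and represents the same point as $\lambda$.

So the image is exactly $C_v$. The result now follows from (1) and Lemma 2.2. ∎

### 4.3. Proof of Theorem D

For a rational maximal torus $T$, the roots and weights cut $A_T$ into finitely many relatively open cones $c$. Let $\Phi(c)$ be the number of roots that are nonnegative on $c$. Let $\Omega(c)$ be the number of such weights, counted with multiplicity.

By Steinberg's theorem, a connected reductive group with $d$ roots has $q^d$ rational maximal tori [Ca, Thm. 3.4.1]. The group $P_\lambda$ has $q^{\dim U_\lambda}$ rational Levi subgroups, and each of its maximal tori lies in exactly one Levi subgroup. So a point $\lambda\in c$ lies in $A_{T'}$ for exactly $q^{\Phi(c)}$ tori $T'$. Therefore
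$$\chi(C_v)=\sum_T\ \sum_{c\subset A_T\cap C_v}(-1)^{\dim c}q^{-\Phi(c)}.$$

Exactly $q^{\Omega(c)}$ rational vectors $v$ satisfy $c\subset C_v$. Summing over $v$ and using Lemma 4.1 gives
$$\sum_T\sum_{c\subset A_T}(-1)^{\dim c}q^{\Omega(c)-\Phi(c)}=\sum_S\varepsilon(S)\,N(Z_H(S)/S,V^S),\tag{2}$$
where $S$ runs over all rational tori of $H$. The term $S=1$ is $N(H,V)$.

For $S\subset T$, let $X_S\subset X$ be the group of characters trivial on $S$. Steinberg's theorem for $Z_H(S)$ shows that $S$ lies in $q^{|\Phi\cap X_S|}$ rational maximal tori. So (2) becomes $N(H,V)=\sum_Tb(T)$, where
$$b(T)=\sum_{c\subset A_T}(-1)^{\dim c}q^{\Omega(c)-\Phi(c)}-\sum_{1\ne S\subset T}\varepsilon(S)\,q^{-|\Phi\cap X_S|}\,N(Z_H(S)/S,V^S).$$

The nontrivial rational subtori $S\subset T$ correspond to the proper saturated $\sigma$-stable sublattices $X_S\subset X$. A term vanishes unless $\Omega\cap X_S$ spans $X_S\otimes\mathbb Q$, since otherwise a nontrivial subtorus of $T/S$ acts trivially on $V^S$. So the second sum may be taken over a finite set determined by the type. The sign $\varepsilon(S)$ is determined by the action of $\sigma$ on $X/X_S$.

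The pair $(Z_H(S)/S,V^S)$ has a type with lattice $X_S$, roots $\Phi\cap X_S$, weights $\Omega\cap X_S$, and the restricted coroots and automorphism. This lattice has smaller rank. By induction on the rank, $b(T)$ is the value at $q$ of a rational function without poles at $t>1$, and this function depends only on the type defined by $T$. (In rank zero the second sum is empty.)

Finally, fix one $T$, with type $\mathcal D$. Up to rational conjugacy, the rational maximal tori are its twists $T_w$ for $w\in W$. The type defined by $T_w$ is $\mathcal D$ with $\sigma$ replaced by $w\sigma$. By [Ca, §3.3],
$$\sum_Tb(T)=\frac{|H(\mathbb F_q)|}{|W|}\sum_{w\in W}\frac{b(T_w)}{\det(q-w\sigma)}.$$
The order $|H(\mathbb F_q)|$ is a polynomial in $q$ determined by $\mathcal D$. The zeros of $\det(t-w\sigma)$ are roots of unity. This completes the induction. ∎

## 5. Proof of Theorem B

### 5.1. Reduction to a hyperplane complement

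Put $(H,V)=(H_m,V_m)$, and let $\mathfrak c$ and $M$ be as in (V2). Put $r=\dim\mathfrak c$ and $b_i=\dim \mathrm H^i(M,\mathbb Q)^{W_m}$.

**Proposition 5.1.** *For every prime power $q$,*
$$N(H_{\mathbb F_q},V_{\mathbb F_q})=|H(\mathbb F_q)|\sum_i(-1)^ib_i\,q^{r-i}.\tag{3}$$

*Proof.* The pairs $(H_{\mathbb F_q},V_{\mathbb F_q})$ have a common type. By Theorem D, both sides of (3) are rational functions of $q$. It therefore suffices to prove (3) for infinitely many $q$.

Over $\mathbb C$, (V2) gives a surjective quotient map
$$\pi:\{\Delta_m\ne0\}\longrightarrow M/W_m.$$
Each fibre contains a unique closed orbit and consists of stable vectors. So each fibre is a single orbit.

By constructibility, these objects and this property spread out over a finitely generated subring $A\subset\mathbb C$ in which $|W|$ is invertible. Consider any homomorphism $A\to\mathbb F_q$. Infinitely many $q$ occur.

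By Lang's theorem, the fibre over an $\mathbb F_q$-point contains a rational vector $v$. Let $\Gamma$ be its finite stabilizer in $H(\overline{\mathbb F}_q)$, and let $F$ be Frobenius. The vector $gv$ is rational if and only if $g^{-1}F(g)\in\Gamma$. By Lang's theorem again, there are $|\Gamma|\,|H(\mathbb F_q)|$ such $g$. So the fibre has $|H(\mathbb F_q)|$ rational points. By Theorem A, the left side of (3) is therefore
$$|H(\mathbb F_q)|\cdot|(M/W_m)(\mathbb F_q)|.$$

After localizing $A$, we have
$$|(M/W_m)(\mathbb F_q)|=\sum_i(-1)^ib_iq^{r-i}.$$
This is the standard point count for a quotient of a hyperplane complement [Le]. It follows from the trace formula, generic base change and Poincaré duality, because Frobenius acts on $\mathrm H_c^{2r-i}$ of the complement by $q^{r-i}$. ∎

It remains to show that the sum in (3) is $(q-1)Q(q)$. We may do this either from the Betti numbers or by counting $(M/W_m)(\mathbb F_q)$ for the (odd) $q$ used in the proof.

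### 5.2. Types $B$, $C$ and $D$

For $G(m,1,r)$, the map $z\mapsto f(X)=\prod_i(X+z_i^m)$ identifies $M/W_m$ with the space of monic squarefree polynomials $f$ of degree $r$ with $f(0)\ne0$.

For $G(m,2,r)$ with $m>2$, there is one further coordinate $y=\prod_i z_i^{m/2}$, subject to $y^2=f(0)$. For $W(D_r)=G(2,2,r)$ the description is the same, except that $f(0)=0$ is allowed.

Let $\psi$ be the trivial or the quadratic character of $\mathbb F_q^\times$, extended by $\psi(0)=0$. The series $\sum_{f\text{ monic}}\psi(f(0))u^{\deg f}$ equals $(1-u)/(1-qu)$ in the first case and $1$ in the second. Each monic polynomial is uniquely a squarefree one times a square. So the same sums restricted to squarefree $f$ are, respectively,
$$\frac{1-qu^2}{(1-qu)(1+u)}=1+\sum_{r\ge1}(q-1)R_ru^r,\qquad \frac{1-qu^2}{1-u^2}=1-(q-1)\sum_{j\ge1}u^{2j}.$$

The first series gives the count $(q-1)R_r$ for $G(m,1,r)$. The sum of the two series gives $(q-1)(R_r-1)$ for $G(m,2,r)$ with $m>2$ and $r$ even. For $W(D_r)$ with $r$ even, the polynomials with $f(0)=0$ add $(q-1)R_{r-1}$. The total is then $(q-1)(q^{r-1}-1)$.

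### 5.3. The remaining types

If $r=1$, the sum in (3) is $q-1$.

If $r=2$ and $W_m$ has $a$ orbits of reflecting hyperplanes, then $\sum b_it^i=1+at+(a-1)t^2$ [DPR, §2]. Hence $Q=q+1-a$. We have $a=1$ for $G_8$ and $G_{16}$, and $a=2$ for $W(G_2)$, $G_5$, $G_9$ and $G_{10}$.

For $r\ge3$, the Poincaré polynomials $\sum b_it^i$ are known from work of Brieskorn, Lehrer and Callegaro–Marin; see [Le] and [DPR]. They are:

- $1+t$ for $G_{25}$ (rank 3) and $G_{32}$ (rank 4);
- $(1+t)(1+t+\dots+t^{r-1})$ for $G_{26}$ (rank 3) and $W(F_4)$;
- $(1+t)(1+t^{r-1})$ for $G_{31}$ (rank 4), $W(E_7)$ and $W(E_8)$.

This gives the last column of the table.

For $q\ge2$ every entry is positive, except possibly $R_r-1$ with $r$ even. We have $R_r\ge5$ for $r\ge4$, while $R_2-1=q-2$. So the count vanishes exactly when $q=2$ and $r=2$ in that row. This is the case of $D_n$ with $m=n$ even. Theorem B follows. ∎

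**Example.** The smallest exception can be checked by hand. For $D_4$ and $m=4$, the group $H_4$ is isogenous to $\mathrm{SL}_2\times\{t\in\mathbb G_m^4:\prod t_i=1\}$. The space $V_4$ is a sum of four standard representations of $\mathrm{SL}_2$, with $t_i$ scaling the $i$-th.

Among any four vectors in $\mathbb F_2^2$, two lie on a common line, say the first two. Take a cocharacter of $\mathrm{SL}_2$ with weight $1$ on that line, together with central weights $(-1,-1,1,1)$. The given element of $V_4(\mathbb F_2)$ then has no negative weights, so it is not stable.

## 6. Proof of Theorem C

Put $H=H_m$. We work over $L$ unless stated otherwise.

### 6.1. If $p\nmid h/m$, then $v$ is stable

Let $h'$ be the prime-to-$p$ part of $h$. The hypothesis gives $\operatorname{lcm}(m,h')=h$. Choose $\eta\in L^\times$ of order $h'$, and put $g=\check\rho(\eta)$. Then $Z_H(g)^\circ=T$, and the $\eta^{-1}$-eigenspace of $g$ on $V_m(L)$ is
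$$V_h(L)=\bigoplus_{i=0}^\ell Lf_{\alpha_i}.$$

The roots $\alpha_0,\dots,\alpha_\ell$ span $X^*(T)$ and satisfy a linear relation with positive coefficients. So $v_\lambda$ exists for no nontrivial cocharacter $\lambda$ of $T$. By Lemma 2.1, $Hv$ is closed.

Suppose $v$ is not stable. Then $H_v^\circ$ is a nontrivial reductive group by (G2), and $g$ normalizes it. A semisimple automorphism of a connected linear algebraic group preserves a maximal torus [St, Thm. 7.5]. So $g$ normalizes a torus $S\ne1$ fixing $v$. By the same theorem applied to $Z_H(S)$, it also normalizes a maximal torus $T'\supset S$ of $H$.

We lift this configuration to the ring $\mathcal O$ of Witt vectors of $L$. Let $\tilde\eta$ be the Teichmüller lift of $\eta$, and put $\tilde g=\check\rho(\tilde\eta)$. The scheme $H/N_H(T)$ of maximal tori is smooth over $\mathcal O$. Its $\tilde g$-fixed subscheme is also smooth, because the order of $\tilde g$ is invertible. By Hensel's lemma, $T'$ lifts to a maximal torus $\tilde T'$ of $H_{\mathcal O}$ normalized by $\tilde g$.

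The torus $\tilde T'$ is split, since $\mathcal O$ is strictly henselian. So $S$ lifts to the subtorus $\tilde S\subset\tilde T'$ with the same cocharacter lattice, and $\tilde g$ normalizes $\tilde S$.

The module $V_m(\mathcal O)^{\tilde S}$ is $\tilde g$-stable and surjects onto $V_m(L)^S$. Lift $v$ to this module and apply the projector $\frac1{h'}\sum_{i=0}^{h'-1}(\tilde\eta\tilde g)^i$. This gives a lift $\tilde v\in V_h(\mathcal O)$ of $v$ that is fixed by $\tilde S$.

All $\ell+1$ coefficients of $\tilde v$ are units. So in characteristic zero $X_{\tilde v}$ is a cyclic element in Kostant's sense, and it is regular semisimple [Ko, §6]. By (V1), $\tilde v$ is stable in characteristic zero. But it is fixed by the nontrivial torus $\tilde S$, a contradiction.

### 6.2. If $p\mid h/m$, then $v$ is not stable

A divisor $d$ of $h$ is admissible if and only if it divides no exponent of $W$. This follows by considering the $(h/d)$-th power of a Coxeter element. Hence the multiple $h/p$ of $m$ is admissible.

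We have $H_{h/p}\subset H_m$ and $V_{h/p}\subset V_m$, compatibly with the actions. By (G1), it suffices to treat $h/p$ in place of $m$. So **assume $h=pm$**.

If $p\mid m$, then $p^2\mid h$. The list of admissible $m$ then shows that the following cases are exhaustive:

- (a) $p\nmid m$;
- (b) type $B$, $C$ or $D$, with $p$ odd;
- (c) type $B_n$ or $C_n$ with $n$ even, $F_4$, or $E_6$, with $p=2$;
- (d) type $E_7$, with $p=3$ and $m=6$.

**Case (a).** Suppose $v$ is stable. Let $\zeta\in L^\times$ have order $m$. The element $\check\rho(\zeta)$ preserves $Lv$, and its connected centralizer in $G$ is $H$. Lemma 2.1, applied to $G$ acting on $\mathfrak g^*$, together with (G1), shows that $Gv$ is closed.

Let $B\supset T$ be a Borel subgroup, and let $\mathfrak u$ be the Lie algebra of its unipotent radical. The map $G\times^B\mathfrak u^\perp\to\mathfrak g^*$ is proper over $\mathbb Z$ and surjective in characteristic zero. Hence it is surjective, and $Gv$ meets $\mathfrak u^\perp$. Taking a limit under a regular cocharacter gives a $T$-fixed element $v'\in Gv$. It vanishes on all root spaces.

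Put $Z=d\check\rho(1)\in\operatorname{Lie}T$. Each $\alpha_i$ has height congruent to $1$ modulo $p$, so $v([Z,Y])=v(Y)$ for all $Y\in\mathfrak g$. Conjugating, we obtain $Z'\in\mathfrak g$ with $v'([Z',Y])=v'(Y)$ for all $Y$.

For $Y\in\operatorname{Lie}T$, the bracket $[Z',Y]$ lies in the sum of the root spaces. So $v'$ also vanishes on $\operatorname{Lie}T$. Thus $v'=0$, a contradiction.

**Case (b).** Here $m$ is even, and $\mathfrak g$ is $\mathfrak{so}(E)$ or $\mathfrak{sp}(E)$. The trace form identifies $v$ with a nonzero skew-adjoint operator $X$ on $E$. Grade $E$ by the weights of $\check\rho$, which may be half-integers. Then $X$ has degree $-1$ modulo $h$. Suppose $v$ is stable.

*Claim.* No nonzero polynomial $N$ in $X$ is simultaneously nilpotent, homogeneous modulo $m$, and self-adjoint or skew-adjoint.

Suppose $N$ is such an operator, and let $U$ be the image of its last nonzero power. Then $U$ is nonzero, totally isotropic, $X$-stable, and graded modulo $m$. Since $p$ is odd, $U^\perp$ has a totally isotropic complement $U'$ that is graded modulo $m$.

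Consider the cocharacter with weights $1,0,-1$ on $U$, $(U+U')^\perp$, $U'$. It preserves the grading modulo $m$, so it gives a nontrivial cocharacter of $H$. Since $X$ preserves $U\subset U^\perp$, it has no negative weights for this cocharacter. This contradicts (G1) and proves the claim.

The operator $Y=X^m$ is self-adjoint and has degree $0$ modulo $m$. The claim, applied to its nilpotent part, shows that $Y$ is semisimple. Each eigenspace $\ker(Y-c)=\ker(X^h-c^p)$ is therefore graded modulo $h$. On this eigenspace, $Y$ is the scalar $c$ and also has degree $-m\not\equiv0\pmod h$. So $c=0$.

Thus $X^m=0$, which contradicts the claim with $N=X$.

**Case (c).** Using $T$ and scalars, we may assume that all $c_i=1$. Signs are irrelevant since $p=2$. Write $x_\beta$ for the root homomorphisms.

We find $u\in H(L)$ and an index $j$ such that $v'=v\circ\operatorname{Ad}(u)$ vanishes on every $e_\gamma$ with $\langle\gamma,\check\omega_j\rangle<0$. Then $v'$ has no negative weights for $-\check\omega_j$, so $v$ is not stable. The only negative roots to consider are $\alpha_0$ and those of height $1-m$.

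For $B_n$, $C_n$ and $F_4$, take $u=x_\beta(1)$, with the following root $\beta$ of height $m$ and indices $i,j$.

| Type | $\beta$ | $i$ | $j$ |
|---|---|---|---|
| $B_n$ | $\alpha_1+\dots+\alpha_n$ | $1$ | $n$ |
| $C_n$ | $\alpha_1+\dots+\alpha_n$ | $n$ | $1$ |
| $F_4$ | $\alpha_1+2\alpha_2+2\alpha_3+\alpha_4$ | $2$ | $4$ |

In each case:

- the $\beta$-string through $\alpha_0$ is $\alpha_0,\ \alpha_0+\beta,\ \alpha_0+2\beta=\alpha_i$;
- for a simple root $\alpha_s$, the difference $\alpha_s-\beta$ is a root only when $s\in\{i,j\}$;
- $\langle\beta,\check\omega_j\rangle=1$.

The Chevalley relations give $v'(e_{\alpha_0})=1\pm1=0$ and $v'(e_{\alpha_i-\beta})=\pm2=0$. The only other negative root that can occur in $v'$ is $\alpha_j-\beta$. It pairs to zero with $\check\omega_j$, as required.

For $E_6$, write roots by their coefficients on $\alpha_1,\dots,\alpha_6$, so that $\alpha_0=-122321$. The roots of height $6$ are
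$$\beta_1=111111,\qquad\beta_2=111210,\qquad\beta_3=011211.$$
Their root groups commute. Take $u=\prod_ax_{\beta_a}(1)$ and $j=2$.

The roots of height $-5$ are the three roots $\alpha_0+\beta_a$, together with $-101111$. The three sums $\alpha_0+\beta_a+\beta_b$ with $a<b$ are $\alpha_1$, $\alpha_6$ and $\alpha_4$. Hence
$$v'(e_{\alpha_0})=1+3=0,\qquad v'(e_{\alpha_0+\beta_a})=2=0.$$
The remaining root $-101111$ pairs to zero with $\check\omega_2$, as required.

**Case (d).** The Kac coordinates of $\check\rho/6$ are $1$ at $\alpha_0,\alpha_4,\alpha_7$ and $0$ elsewhere [RLYG]. So, up to isogeny,
$$H=\mathrm{SL}(A)\times\mathrm{SL}(B)\times\mathrm{SL}(C)\times\mathbb G_m^2,\qquad V_6=A^*\oplus(A\otimes B\otimes C)\oplus B^*,$$
where $\dim A=\dim B=3$ and $\dim C=2$. The summands are minuscule, so this description holds in every characteristic. The central torus acts on them by characters $z_0,z_4,z_7$ whose only relation is $z_0+4z_4+z_7=0$.

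Choose $T$-weight bases, with $x,y$ the basis of $C$. Write the middle component of $v$ as a pencil $xM_1+yM_2$ of $3\times3$ matrices, and put $f=\det(xM_1+yM_2)$. The map $v\mapsto f$ is cubic, and it is equivariant once $\operatorname{Sym}^3C$ is twisted by a character.

All $\check\rho$-weights of $v$ are congruent modulo $18$. So the same holds for the monomials occurring in $f$. The weights of consecutive monomials in $x^3,x^2y,xy^2,y^3$ differ by the height of a root of $H$, which is $\pm6$ or $\pm12$. Hence $f$ has one of the forms
$$ax^3+by^3,\qquad ax^2y,\qquad axy^2.$$
In characteristic $3$, each of these is divisible by the square of a linear form. After changing the basis of $C$, we may assume $x^2\mid f$.

Then $\det M_2=0$, and there are a nonzero row vector $\phi$ and a nonzero column vector $\psi$ with
$$\phi M_2=0,\qquad M_2\psi=0,\qquad\phi M_1\psi=0.$$
Indeed, if $M_2$ has rank $2$, the last equation is the vanishing of the coefficient of $xy^2$ in $f$. If $M_2$ has smaller rank, its kernel has dimension at least $2$, so $\psi$ can be chosen to satisfy it.

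After changing the bases of $A$ and $B$, we may therefore assume that the third row and third column of $M_2$ vanish, and that the $(3,3)$ entry of $M_1$ vanishes.

Take the cocharacter with weights $(2,2,-4)$ on both $A$ and $B$, weights $(3,-3)$ on $x,y$, and central weights $(z_0,z_4,z_7)=(2,-1,2)$. Pass to a positive multiple if necessary. Its weights on $A^*$ and on $B^*$ are $(0,0,6)$. Its weights on the entries of $M_1$ and $M_2$ are, respectively,
$$\begin{pmatrix}6&6&0\\6&6&0\\0&0&-6\end{pmatrix},\qquad\begin{pmatrix}0&0&-6\\0&0&-6\\-6&-6&-12\end{pmatrix}.$$
Every entry of negative weight vanishes, so $v$ is not stable by (G1). This completes the proof of Theorem C. ∎
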